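\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title[A short proof of the ellipticity of Bartnik data]{A short proof of the ellipticity of Bartnik boundary data for stationary vacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of An's theorem that the moduli space of asymptotically flat stationary vacuum metrics on an exterior region is a smooth Banach manifold, on which the Bartnik boundary map is Fredholm. An energy identity shows that the Bianchi gauge operator is always invertible, a frame adapted to a complex null vector gives ellipticity, and invariant boundary data serve as coordinates on the moduli space.
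\end{abstract}
\maketitle

\section{Introduction}

The Bartnik quasi-local mass of a compact region in an initial data set is the infimum of the ADM mass over its admissible asymptotically flat extensions $M$ (cf.\ \cite{B1}, \cite{B2}). An extension is attached to the region by prescribing four quantities on $\partial M$,
\begin{equation}\label{data}
(g_{\partial M},\ H_{\partial M},\ \tr_{\partial M}K,\ \omega_{\mathbf n}).
\end{equation}
These are the induced metric, the mean curvature in $M$, the tangential trace of the second fundamental form $K$ of $M$, and the $1$-form $K(\mathbf n,\cdot)$ on $\partial M$, where $\mathbf n$ is the unit normal. Bartnik expected the infimum to be attained in a stationary vacuum spacetime, and asked in \cite{B1} whether the data \eqref{data} are elliptic for the stationary vacuum equations.

The question was answered by An \cite{An1}. Let $M=\R^3\setminus B^3$, and let $\mathcal E$ be the space of asymptotically flat stationary vacuum metrics on $\R\times M$. Let $\mathcal D$ be the group of time-independent diffeomorphisms that are asymptotic to the identity, fix the boundary, and preserve the tangent spaces of $M$ along $\partial M$. The data \eqref{data} define a map $\Pi$ on the moduli space $\mathbb E=\mathcal E/\mathcal D$, wherever $M$ is spacelike along $\partial M$. Precise definitions are in \S2. We give a new proof of the main theorem of \cite{An1}.

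\begin{theorem}\label{main}
The space $\mathbb E$ is an infinite-dimensional $C^\infty$ Banach manifold, and $\Pi$ is a smooth Fredholm map.
\end{theorem}

The regularity and decay of the metrics are those of \cite{An1}. One exponent in the definition of $\mathcal D$ must be corrected: it is $D\Phi-I$, rather than $\Phi-\Id$, that should decay at the rate of the metrics. Otherwise the statement is false, cf.\ Remark \ref{weight}.

The proof in \cite{An1} has three parts. Ellipticity is checked by computing an $8\times8$ determinant. The gauge operator is first assumed to be invertible, and the assumption is then circumvented by analytic perturbation theory and a second family of charts. The manifold structure is taken from the companion paper \cite{An2}.

We show in \S3 that the gauge operator is invertible at every metric in $\mathcal E$. This answers the question in \cite[Remark 4.3]{An1} and removes the perturbation argument. In \S4 the determinant is replaced by a few lines of linear algebra. The manifold structure is proved directly in \S\S5--7, with no slice theorem. We show that $\mathcal E$ is a manifold, and that the orbits of $\mathcal D$ are locally the fibers of a submersion built from invariant boundary data. Transition maps are then automatically smooth. Apart from classical curvature identities, we quote only the linear elliptic theory listed in \S8.1. We do not revisit the local existence theorem that \cite{An1} gives as an application.

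Several ideas come from earlier work. The group $\mathcal D$ and the use of the boost angle as an extra unknown are due to An \cite{An1}. Analyzing the cokernel of the Einstein operator by unique continuation is the method of Anderson \cite{A} and Anderson--Khuri \cite{AK}, used also in \cite{An2}. An and Huang \cite{AH} observed in the static case that asymptotic Killing fields produce a kernel and a cokernel, and \S6 follows their idea of removing the cokernel with the Bianchi identity. For unique continuation of Einstein metrics we refer to \cite{AHe}, \cite{Bi}, \cite{CD}. Coupling a Carleman estimate to transport equations, as in \S5, is familiar from \cite{WY} and \cite{IK}. The vanishing of the Weyl tensor of the quotient space was used to obtain an elliptic--transport system for Bartnik's problem by Ellithy \cite{E}.

\section{Background}

Let $M=\{x\in\R^3: r=|x|\ge1\}$, $V=\R\times M$ and $T=\partial_t$, and let $\eta$ be the Minkowski metric. Fix $m\ge2$, $0<\alpha<1$ and $\frac12<\delta<1$. All tensor fields on $V$ are independent of $t$, and we regard them as fields on $M$. We write $C^{j,\alpha}_s$ for the weighted H\"older space of fields that are $O(r^{-s})$, cf.\ \S8.1.

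Let $\mathcal S$ be the set of Lorentzian metrics $g\in\eta+C^{m,\alpha}_\delta$ for which $T$ is timelike and $\partial V$ has a smooth spacelike cross-section. It is an open set. Put $\mathcal E=\{g\in\mathcal S:\Ric_g=0\}$. Let $\mathcal D_4$ be the group of diffeomorphisms
\begin{equation}\label{group}
\Phi(t,x)=(t+f(x),\psi(x)),\qquad \Phi|_{\partial V}=\Id,\qquad \Phi-\Id\in C^{m+1,\alpha}_{\delta-1},
\end{equation}
and let $\mathcal D$ be the subgroup on which $df=0$ along $\partial M$. We give $\mathbb E=\mathcal E/\mathcal D$ the quotient topology. The projection $\pi:\mathcal E\to\mathbb E$ is open, since each $\Phi$ acts as a homeomorphism. As in \cite[Remark 2.4]{An1}, $\Pi$ is defined on an open subset of $\mathbb E$, here the set where $M$ is spacelike along $\partial M$. It takes values in the space $\mathbf B$ of tuples \eqref{data} of class $C^{m,\alpha}\times(C^{m-1,\alpha})^3$. The global hyperbolicity required in \cite{An1} singles out an open subset of $\mathbb E$, to which Theorem \ref{main} restricts.

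\begin{remark}\label{weight}
In \cite{An1} the weight in \eqref{group} is printed as $\delta$. Let $Y$ be a smooth vector field on $M$ that vanishes near $\partial M$ and equals $\partial_{x^1}$ for large $r$, and let $Y_i=\chi(r/i)Y$, where $\chi$ is a cutoff function equal to $1$ near $0$. For small $\epsilon$, the metrics $(\Id+\epsilon Y_i)^*\eta$ lie in the orbit of $\eta$ and converge in $\mathcal E$ to $(\Id+\epsilon Y)^*\eta$. An isometry is determined by its restriction to $\partial V$, and $Y$ does not decay. So with the weight $\delta$ the limit is not in the orbit of $\eta$, and the quotient has a point that is not closed. The weight $\delta-1$ is the one for which $\Phi^*\eta-\eta$ decays at the rate $\delta$.
\end{remark}

Let $\nu$ be the unit normal of $\partial V$ pointing into $V$, and let $^\top$ denote restriction to $T\partial V$. The \emph{Cauchy data} $g^\top$ and $A=(\nabla\nu)^\top$ are invariant under $\mathcal D_4$. The function $\sigma(g)=dt(\nu)\in C^{m,\alpha}(\partial M)$ satisfies
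\begin{equation}\label{sigma}
\sigma(\Phi^*g)=\sigma(g)-\nu_{\Phi^*g}(f).
\end{equation}
Hence an element $\Phi\in\mathcal D_4$ lies in $\mathcal D$ if and only if $\sigma(\Phi^*g)=\sigma(g)$.

Let $\Sigma$ be a spacelike cross-section of $\partial V$, with future unit normal $\mathbf t$ in $\partial V$. Its Bartnik data in the frame $(\mathbf t,\nu)$,
\[
B_0(g)=(g_\Sigma,H_0,k_0,\omega_0)=\big(g|_{T\Sigma},\ \tr_\Sigma\nabla\nu,\ \tr_\Sigma\nabla\mathbf t,\ \langle\nabla\mathbf t,\nu\rangle|_{T\Sigma}\big),
\]
depend only on the Cauchy data. If $M$ is spacelike along $\Sigma=\partial M$, then $\mathbf n=\cosh\vartheta\,\nu+\sinh\vartheta\,\mathbf t$ with $\tanh\vartheta=-\sigma/dt(\mathbf t)$. The future normal of $M$ is $\cosh\vartheta\,\mathbf t+\sinh\vartheta\,\nu$, and differentiating these two vectors along $\Sigma$ gives
\begin{equation}\label{boost}
\Pi[g]=\big(g_\Sigma,\ H_0\cosh\vartheta+k_0\sinh\vartheta,\ k_0\cosh\vartheta+H_0\sinh\vartheta,\ \omega_0+d\vartheta\big).
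\end{equation}

We identify vectors with $1$-forms and denote linearizations by a prime. Put $\Box=\tr\nabla^2$, $\bar h=h-\frac12(\tr h)g$ and $\beta h=-\dv\bar h$, and let $G=\overline{\Ric}$ be the Einstein tensor. The standard formulas (cf.\ \cite[Ch.\ 1]{Be}) are
\begin{equation}\label{ids}
\beta(L_Xg)=-\Box X-\Ric(X),\qquad 2\Ric'(h)=\Delta_Lh-L_{\beta h}\,g,
\end{equation}
where $\Delta_L$ is the Lichnerowicz Laplacian. It equals $-\Box$ plus a curvature term, is formally self-adjoint, and commutes with $h\mapsto\bar h$. Since $T$ is timelike, $\Box$ is elliptic on time-independent fields.

Integrals over $M$ are taken with the measure $i_Tdv_g$, for which the divergence theorem holds. Because $\delta>\frac12$, Green's formula for two fields in $C^{2,\alpha}_\delta$ has no term at infinity. When $m=2$, identities containing three derivatives of $g$ are understood in the sense of distributions, and follow by smooth approximation.

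Finally, we write $g=-u^2(dt+\theta)^2+u^{-2}\gamma$, where $\gamma$ is a Riemannian metric on $M$. For a $1$-form $q$ pulled back from $M$ one has $\dv_gq=u^2\dv_\gamma q$.

\section{The gauge operator}

The following theorem says that Assumption 3.1 of \cite{An1} always holds.

\begin{theorem}\label{gauge}
Let $g\in\mathcal E$. If a vector field $X\in C^{2,\alpha}_\delta$ satisfies $\Box X=0$ and vanishes on $\partial M$, then $X=0$.
\end{theorem}

\begin{proof}
Write $X=Z+\varphi T$ with $Z\perp T$, and pair the equation with the reflected field $Z-\varphi T$. The cross terms cancel by Green's formula, so
\[
0=-\int_M\langle\Box Z,Z\rangle+\int_M\langle\Box(\varphi T),\varphi T\rangle .
\]
In vacuum, $-\Box$ is the Hodge Laplacian on $1$-forms, and the Killing field satisfies $\Box T=0$. The latter gives $\langle\Box(\varphi T),\varphi T\rangle=-\varphi\dv(u^2\nabla\varphi)$. Therefore
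\[
0=\int_M|dZ|^2+(\dv Z)^2+u^2|d\varphi|^2 .
\]
The $1$-form $Z$ is pulled back from $M$, so $dZ$ and $d\varphi$ annihilate $T$, and each term is positive definite. Hence $\varphi=0$, and $Z$ is closed and coclosed on $(M,\gamma)$. It vanishes on $\partial M$, so $Z=0$ by unique continuation (Lemma \ref{carleman}).
\end{proof}

Let $\mathcal X$ be the space of vector fields in $C^{m,\alpha}_{\delta-1}$ that vanish on $\partial M$.

\begin{corollary}\label{solve}
Let $g\in\mathcal E$. Then $\Box:\mathcal X\to C^{m-2,\alpha}_{\delta+1}$ is onto and has a $4$-dimensional kernel. If $X\in\mathcal X$ and $\Box X\in C^{m-1,\alpha}_{\delta+1}$, then $L_Xg\in C^{m,\alpha}_\delta$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{gauge} and (E2) in \S8.1. For the second, let $S=\nabla X\in C^{m-1,\alpha}_\delta$. The curvature tensor $Rm$ is divergence free, so $\Box S=\nabla\Box X+Rm*S\in C^{m-2,\alpha}_{\delta+2}$. On the boundary, $S$ vanishes on $T\partial V$, and hence $(\nabla_\nu S)(\nu)=\Box X+A*S\in C^{m-1,\alpha}$. Thus, in a $C^{m,\alpha}$ frame adapted to $\partial V$, each component of $S$ solves a scalar Dirichlet or Neumann problem, and (E3) gives $S\in C^{m,\alpha}_\delta$.
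\end{proof}

\section{Ellipticity of the boundary value problem}

Fix $g\in\mathcal E$ and a spacelike cross-section $\Sigma\cong\partial M$. For a deformation $h$ and a function $F$, put $B(h,F)=B_0'(h)+(0,0,0,d_\Sigma F)$.

\begin{theorem}\label{elliptic}
The operator $(\Delta_Lh,\Box F)$ with the boundary operator $(\beta h,B(h,F))$ is elliptic. Consequently $B$ is Fredholm on
\[
\{h\in C^{m,\alpha}_\delta:\Ric'(h)=0,\ \beta h=0\}\times C^{m,\alpha}(\partial M).
\]
\end{theorem}

\begin{proof}
There are $11$ unknowns and $11$ boundary conditions. Let $e_1,e_2$ be an orthonormal basis of $T\Sigma$. By the variation of the Christoffel symbols, the principal parts of $H_0'$ and $k_0'$ are
\begin{equation}\label{Hsym}
\tfrac12\partial_W\tr_\Sigma h-\textstyle\sum_a\partial_{e_a}h(e_a,W),\qquad W=\nu,\ \mathbf t,
\end{equation}
and that of $2\omega_0'(e)$, for $e\in T\Sigma$, is
\begin{equation}\label{osym}
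\partial_eh(\mathbf t,\nu)+\partial_{\mathbf t}h(e,\nu)-\partial_\nu h(e,\mathbf t).
\end{equation}

Freeze the coefficients at a point of $\Sigma$. The decaying time-independent solutions are $(h,F)\exp i\langle\zeta,\cdot\rangle$ with $h,F$ constant and $\zeta=\rho+i|\rho|\nu$, where $\rho\ne0$ is tangent to $\partial V$ and orthogonal to $T$. We must show that the homogeneous boundary conditions force $h=0$ and $F=0$.

Extend the metric complex bilinearly, so that $\zeta$ is null. Split $\zeta=\xi+\zeta^\perp$ into parts tangent and normal to $\Sigma$. The vector $\xi$ is real, and it is nonzero because $T\partial V=T\Sigma\oplus\R T$. Let $e\in T\Sigma$ be a unit vector orthogonal to $\xi$, and put $Z=\langle\zeta,\mathbf t\rangle\nu-\langle\zeta,\nu\rangle\mathbf t$. Then
\[
\langle Z,Z\rangle=-\langle\zeta^\perp,\zeta^\perp\rangle=|\xi|^2\neq0,
\]
and $\xi,e,\zeta^\perp,Z$ is an orthogonal basis.

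The first Bartnik condition says that $h|_{T\Sigma}=0$. By \eqref{Hsym}, the next two then give $h(\xi,\cdot)=0$. The gauge condition is $h(\zeta,\cdot)=\frac12(\tr h)\zeta$. Evaluating it on $\xi$ gives $\tr h=0$, and so $h(\zeta^\perp,\cdot)=0$. By \eqref{osym}, the $e$-component of the last Bartnik condition is $h(e,Z)=0$. The only entry of $h$ that remains is $h(Z,Z)$, and it vanishes because $\tr h=0$. The $\xi$-component of the last condition now gives $F=0$. This proves ellipticity.

By (E1) the whole operator is Fredholm at the weight $\delta$. Hence $B$ is Fredholm on the space where $\Delta_Lh=0$, $\Box F=0$ and $\beta h|_{\partial M}=0$. Such functions $F$ correspond isomorphically to their boundary values. For such $h$, applying $\beta$ to the second identity in \eqref{ids} gives $\Box\beta h=0$. So $\beta h=0$ by (E3) and Theorem \ref{gauge}, and $\Ric'(h)=0$. The converse is clear from \eqref{ids}.
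\end{proof}

\section{Unique continuation}

\begin{proposition}\label{uc}
Let $g\in\mathcal E$, and let $k\in C^{m,\alpha}_\delta$ satisfy $\Ric'(k)=0$, $k^\top=0$ and $A'(k)=0$. Then $k=L_Xg$, where $X$ vanishes on $\partial M$ and $X-\Omega x\in C^{m,\alpha}_{\delta-1}$ for some skew $3\times3$ matrix $\Omega$.
\end{proposition}

\begin{proof}
\emph{Step 1: a first order system.} Put $p^1=2du/u$ and $p^2=u^2*_\gamma d\theta$. On $(M,\gamma)$ the vacuum equations read (cf.\ \cite{G})
\begin{gather*}
2\Ric_\gamma=p^1\otimes p^1+p^2\otimes p^2,\\
dp^1=0,\qquad dp^2=-p^1\wedge p^2,\qquad \dv p^1=-|p^2|^2,\qquad \dv p^2=\langle p^1,p^2\rangle .
\end{gather*}
Choose a global $C^2$ orthonormal coframe $e=(e^c)$, with connection matrix $\Gamma$. Put $a=(e,\Gamma)$, and let $p=(p^i_c)$ be the components of $p^1,p^2$. In dimension three the Ricci tensor determines the curvature. So the structure equations and the equations above take the form
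\begin{equation}\label{cartan}
da=P_0(a,p),\qquad dp^i_c\wedge e^c=P^i_1(a,p),\qquad dp^i_c\wedge *e^c=P^i_2(a,p),
\end{equation}
with universal polynomials on the right. In particular $a$, $p$ and $da$ are all $C^1$.

Let a dot denote the variation along $k$. After a choice of $\dot e$, we obtain a $C^1$ solution $(\dot a,\dot p)$ of the linearization of \eqref{cartan}. The Cauchy data determine the $1$-jet of $g$ in Gaussian coordinates at $\partial V$. They therefore determine both fundamental forms of $\partial M\subset(M,\gamma)$, and the tangential and normal parts of $p^i$. So none of these vary. Choose $\dot e$ so that, along $\partial M$, the values of $e$ on $T\partial M$ and on the varying unit normal stay fixed. By the Gauss and Weingarten formulas,
\begin{equation}\label{init}
\dot a|_{T\partial M}=0,\qquad \dot p|_{\partial M}=0 .
\end{equation}

\emph{Step 2: a radial gauge.} The system \eqref{cartan} is invariant under diffeomorphisms and rotations of the frame. So a $C^1$ vector field $Y$ on $M$ and a $C^1$ skew matrix function $\Lambda$ give a continuous weak solution
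\[
\dot a_*=L_Ya+(\Lambda e,\,[\Lambda,\Gamma]-d\Lambda),\qquad \dot p_*=Y(p)+\Lambda p
\]
of the linearized system. The pair $(Y,\Lambda)$ is equivalent to the function $z=(e(Y),\Gamma(Y)-\Lambda)$. Cartan's formula gives $\dot a_*=dz+\mathcal Mz$, where the coefficients of $\mathcal M$ are built from $a$ and $da$, and hence are $C^1$.

Let $n=\nabla r/|\nabla r|^2$, computed with $\gamma$. Its flow lines start on $\partial M$ and foliate $M$. The linear ODE $\dot a_*(n)=\dot a(n)$ has a $C^1$ solution $z$ with $z|_{\partial M}=0$. Then $b=\dot a-\dot a_*$ and $q=\dot p-\dot p_*$ are continuous and solve the linearized system. They satisfy $b(n)=0$, and by \eqref{init} they vanish on $\partial M$.

Since $L_nb=i_ndb$, the first equation in \eqref{cartan} controls the derivative along $n$ of the components of $b$. The other two control the curl and divergence of the $1$-forms $q^i=q^i_ce^c$. Thus, on compact sets,
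\[
|n(b)|+|dq^i|+|\dv q^i|\le C(|b|+|q|).
\]
Lemma \ref{carleman} gives $b=0$ and $q=0$.

\emph{Step 3: the field $X$.} We now know that $\dot\gamma=L_Y\gamma$ and that the $1$-forms $p^i$ vary by $L_Yp^i$. So $(\dot u-Y(u))/u$ is constant, and it is zero on $\partial M$. Consequently $\dot\theta-i_Yd\theta$ is closed, and it vanishes on $T\partial M$. As $M$ is simply connected and $\partial M$ is connected, $\dot\theta=L_Y\theta+df$ with $f\in C^1$ and $f|_{\partial M}=0$. Hence $k=L_Xg$ for $X=Y+fT$.

The identity $\nabla^2X=Rm*X+\nabla k*1$ shows that $X$ is locally $C^{m,\alpha}$, and that
\[
|\partial^2X|\le Cr^{-1-\delta}\big(1+|\partial X|+|X|/r\big).
\]
By Gronwall's inequality along rays, $\partial X$ is bounded. So $\partial^2X=O(r^{-1-\delta})$, and $\partial X$ converges to a constant matrix $\Omega$ at the rate $r^{-\delta}$. The same identity then gives $X-\Omega x\in C^{m,\alpha}_{\delta-1}$. Since $k\to0$, the time-independent field $\Omega x$ is a Killing field of $\eta$, and so it is a spatial rotation.
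\end{proof}

The Cauchy data do not detect $\Omega$, so we add one more invariant. For $g\in\mathcal S$ let $y=(y^1,y^2,y^3)$ solve
\[
\Box y=0,\qquad \nu(y)|_{\partial M}=0,\qquad y-x\in C^{m+1,\alpha}_{\delta-1}.
\]
The Neumann problem is injective at the weight $\delta$, by integration by parts. So by (E2), $y$ exists and is unique up to a constant, and $dy$ depends smoothly on $g$. Hence
\[
\mathcal I(g)=(g^\top,\ A,\ dy|_{T\partial M})
\]
is a smooth $\mathcal D_4$-invariant map from $\mathcal S$ to a Banach space of fields on $\partial M$.

\begin{corollary}\label{kernel}
Let $g\in\mathcal E$, and let $h\in C^{m,\alpha}_\delta$ satisfy $\Ric'(h)=0$. Then $\mathcal I'(h)=0$ if and only if $h=L_Xg$ with $X\in\mathcal X$.
\end{corollary}

\begin{proof}
Under either condition the Cauchy data do not vary, so $h=L_Xg$ as in Proposition \ref{uc}. The function $X(y)-\Omega y$ lies in $C^{m,\alpha}_{\delta-1}$, and by naturality it solves the linearized problem for $y$. So it equals $y'(h)$ up to a constant, and $\mathcal I'(h)=(0,0,-\Omega\,dy|_{T\partial M})$. It remains to see that the forms $dy^i|_{T\partial M}$ are linearly independent. If $c_i\,dy^i$ vanishes on $T\partial M$, then it vanishes at $\partial M$, and hence everywhere by Lemma \ref{carleman}. It tends to $c_i\,dx^i$ at infinity, so $c=0$.
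\end{proof}

\section{The space of stationary vacuum metrics}

Let $\mathcal U$ be the space of vector fields in $C^{m-1,\alpha}_{\delta+1}$ that vanish on $\partial M$. Consider the smooth map
\[
\mathcal F:\mathcal S\times\mathcal U\to C^{m-2,\alpha}_{\delta+2},\qquad \mathcal F(g,U)=2G_g+\overline{L_Ug}.
\]
Fix $g_0\in\mathcal E$, and let $\mathcal F'$ be the derivative at $(g_0,0)$. Annihilators below refer to the pairing $\int_M\langle\cdot,\cdot\rangle$ of $g_0$.

\begin{lemma}\label{range}
The map $\mathcal F'$ is Fredholm on a closed subspace of its domain. Its range is the annihilator of a finite-dimensional space $\mathcal K$, whose elements satisfy the hypotheses of Proposition \ref{uc}.
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the space of symmetric tensors $j\in C^{m,\alpha}_\delta$ with $j^\top=0$ and $\dv j=0$ on $\partial M$. For $j\in\mathcal J$ we have $\beta\bar j\in\mathcal U$, and $\mathcal F'(\bar j,\beta\bar j)=\Delta_Lj$ by \eqref{ids}.

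Let $w_j=j(\nu)^\top$ and $\lambda_j=j(\nu,\nu)$, and write $\partial_\nu w_j$, $\partial_\nu\lambda_j$ for the same components of $\nabla_\nu j$. Modulo terms of order zero, the conditions defining $\mathcal J$ are
\begin{equation}\label{bc1}
j^\top=0,\qquad \partial_\nu w_j\equiv0,\qquad \partial_\nu\lambda_j\equiv-\dv_{\partial V}w_j .
\end{equation}
If also $k^\top=0$, the boundary integrand in Green's formula for $\Delta_L$ is
\[
2\langle\partial_\nu w_j,w_k\rangle+\lambda_k\partial_\nu\lambda_j-2\langle w_j,\partial_\nu w_k\rangle-\lambda_j\partial_\nu\lambda_k .
\]
Substitute \eqref{bc1} and integrate by parts along the boundary. The integral vanishes for all $j\in\mathcal J$ when $k$ satisfies adjoint conditions of the form
\begin{equation}\label{bc2}
k^\top=0,\qquad \partial_\nu\lambda_k\equiv0,\qquad 2\partial_\nu w_k\equiv d\lambda_k .
\end{equation}

Both \eqref{bc1} and \eqref{bc2} are triangular. Scaling their right sides to zero deforms them, through elliptic problems, into Dirichlet and Neumann conditions. So both have index zero by (E2). Let $\mathcal K_1$ and $\mathcal K_2$ be their kernels. As $\mathcal K_2$ annihilates $\Delta_L\mathcal J$, we have
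\[
\dim\mathcal K_2\le\operatorname{codim}\Delta_L\mathcal J\le\dim\mathcal K_1,
\]
and by symmetry $\dim\mathcal K_1\le\dim\mathcal K_2$. Thus $\Delta_L\mathcal J$ is exactly the annihilator of $\mathcal K_2$. The range of $\mathcal F'$ contains it, and so is the annihilator of a subspace $\mathcal K\subset\mathcal K_2$.

Let $k\in\mathcal K$, so that $k^\top=0$. Green's formula for the Einstein operator, which expresses the symmetry of the second variation of the Einstein--Hilbert action with its boundary term (cf.\ \cite{A}), gives
\[
0=\int_M\langle G'(h),k\rangle=\int_M\langle h,G'(k)\rangle-\int_{\partial M}\big\langle h^\top,A'(k)-(\tr A'(k))g_0^\top\big\rangle
\]
for all $h$ with bounded support. Hence $G'(k)=0$ and $A'(k)=0$.
\end{proof}

\begin{theorem}\label{manifold}
The set $\mathcal E$ is a smooth submanifold of $\mathcal S$, with $T_g\mathcal E=\ker\Ric'_g$.
\end{theorem}

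\begin{proof}
Choose a space $\mathcal C$ of smooth compactly supported tensors that is dual to $\mathcal K$ under the pairing. By Lemma \ref{range} and the implicit function theorem, $\mathcal F^{-1}(\mathcal C)$ is a submanifold near $(g_0,0)$, with tangent space $(\mathcal F')^{-1}(\mathcal C)$. It contains $\mathcal E\times\{0\}$. It suffices to prove the reverse inclusion near $(g_0,0)$, since the tangent space is then $\ker\Ric'\times\{0\}$.

Suppose that $\mathcal F(g,U)=c\in\mathcal C$. The Bianchi identity and \eqref{ids} give $(\Box_g+\Ric_g)U=\dv_gc$, so $U\in C^{2,\alpha}_{\delta+1}$ by (E3). The Dirichlet problem for $\Box_{g_0}$ is Fredholm and injective on this space, by (E1) and Theorem \ref{gauge}. Hence, for $g$ near $g_0$,
\begin{equation}\label{Uest}
\|U\|_{C^{2,\alpha}_{\delta+1}}\le C|c| .
\end{equation}

Let $k\in\mathcal K$, and write $k=L_Xg_0$ by Proposition \ref{uc}. We claim that
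\begin{equation}\label{flux}
\int_M\langle G_g,L_Xg\rangle_g=0,
\end{equation}
where the measure is also that of $g$. Since $X|_{\partial M}=0$, the Bianchi identity reduces this integral to twice the limit of the flux of $G_g(X,\cdot)$ through the spheres $r=R$. We have $G_g=G'_\eta(g-\eta)+O(r^{-2-2\delta})$ and $X=\Omega x+O(r^{1-\delta})$. So, up to an error $O(R^{1-2\delta})$, the flux is the Euclidean flux of $G'_\eta(g-\eta)(\Omega x,\cdot)$. Extend $g-\eta$ over the unit ball. This field is then divergence free on $\R^3$, so its flux is zero, and \eqref{flux} follows.

Substitute $2G_g=c-\overline{L_Ug}$ in \eqref{flux}, and then replace $g$ by $g_0$ throughout. By \eqref{Uest}, the integral changes by at most $C\|g-g_0\|\,|c|\,|k|$. The term containing $U$ now drops out, because $k$ annihilates the range of $\mathcal F'$. Therefore
\[
\Big|\int_M\langle c,k\rangle\Big|\le C\|g-g_0\|\,|c|\,|k|\qquad\text{for all }k\in\mathcal K .
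\]
For $g$ near $g_0$ this forces $c=0$. Then $U=0$ by \eqref{Uest}, and $g\in\mathcal E$.
\end{proof}

\section{Local charts}

\begin{lemma}\label{proper}
Let $g,g'\in\mathcal S$, and let $\Phi=(t+f,\psi)$ be a $C^2$ diffeomorphism that fixes $\partial V$, with $\Phi^*g=g'$ and $D\Phi\to I$ at infinity. Then $\Phi\in\mathcal D_4$, and the norm of $\Phi-\Id$ in $C^{m+1,\alpha}_{\delta-1}$ is bounded locally uniformly in $(g,g')$. Consequently $\mathbb E$ is Hausdorff.
\end{lemma}

\begin{proof}
Since $\Phi$ preserves $T$, it is an isometry of the Riemannian metrics $u^2(dt+\theta)^2+u^{-2}\gamma$ associated to $g'$ and $g$. So $D\Phi^{\pm1}$ is bounded, and $|\psi(x)|$ is comparable to $|x|$. The transformation law of the Christoffel symbols,
\[
\partial^2\Phi=\Gamma_{g'}\cdot\partial\Phi-(\Gamma_g\circ\Phi)(\partial\Phi,\partial\Phi),
\]
then bounds $\partial^2\Phi$ in $C^{m-1,\alpha}_{\delta+1}$. Integrating once from infinity and once from $\partial M$ gives the bound on $\Phi-\Id$.

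If $g_i\to g$ and $\Phi_i^*g_i\to g'$ with $\Phi_i\in\mathcal D$, apply the bound to $\Phi_i^{\pm1}$. A subsequence converges locally in $C^2$ to some $\Phi\in\mathcal D$ with $\Phi^*g=g'$. So the orbit relation is closed. As $\pi$ is open, $\mathbb E$ is Hausdorff.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $g_0\in\mathcal E$. Below, $g$ ranges over a small neighborhood of $g_0$ in $\mathcal E$.

\emph{Step 1: splitting the tangent space.} A Killing field that vanishes on $\partial V$ is zero. By Corollary \ref{solve} we can therefore choose a bounded linear map $\ell:C^0_\delta\to\R^4$ such that
\begin{equation}\label{iso}
\mathcal X\to C^{m-2,\alpha}_{\delta+1}\times\R^4,\qquad X\mapsto(\beta_g,\ell)(L_Xg)=(-\Box_gX,\ell(L_Xg)),
\end{equation}
is an isomorphism for $g=g_0$, and hence for all nearby $g$. Let $\mathcal H_g$ and $\mathcal N_g$ be the kernels of $(\beta_g,\ell)$ and of $\mathcal I'_g$ on $T_g\mathcal E$. By Corollaries \ref{solve} and \ref{kernel}, $(\beta_g,\ell)$ maps $\mathcal N_g$ isomorphically onto $C^{m-1,\alpha}_{\delta+1}\times\R^4$. Thus
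\[
T_g\mathcal E=\mathcal H_g\oplus\mathcal N_g .
\]

Put $\mathcal H=\mathcal H_{g_0}$. By Theorem \ref{elliptic}, $B$ is Fredholm on $\mathcal H\times C^{m,\alpha}(\partial M)$. Since $B(h,0)$ is a bounded linear function of $\mathcal I'(h)$, the map $\mathcal I'|_{\mathcal H}$ has a left inverse modulo operators of finite rank. It is also injective, so it has a bounded left inverse $P$.

The map $(P\mathcal I'_g,\beta_g,\ell)$ on $T_g\mathcal E$ is an isomorphism at $g_0$, so it is injective for nearby $g$. Hence $P\mathcal I'_g$ is injective on $\mathcal H_g$, and
\begin{equation}\label{rank}
\ker P\mathcal I'_g=\mathcal N_g .
\end{equation}

\emph{Step 2: the charts.} Consider the smooth $\mathcal D$-invariant map
\[
\kappa=(P\circ\mathcal I,\sigma):\mathcal E\to\mathcal H\times C^{m,\alpha}(\partial M).
\]
Let $h\in\mathcal H$, and let $f\in C^{m+1,\alpha}$ have bounded support and vanish on $\partial M$. By \eqref{sigma},
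\begin{equation}\label{dkappa}
\kappa'(h+L_{fT}g_0)=(h,\ \sigma'(h)-\nu(f)).
\end{equation}
The value of $\nu(f)$ can be prescribed by a bounded linear extension operator. So $\kappa$ is a submersion at $g_0$, and on a suitable neighborhood $\mathcal O$ of $g_0$ it is equivalent to the projection of a product of two balls onto one factor.

Two points of a fiber of $\kappa|_{\mathcal O}$ are joined by a smooth path $g_s$ in that fiber. By \eqref{rank} and \eqref{iso}, $\partial_sg_s=L_{X_s}g_s$ for a continuous path $X_s$ in $\mathcal X$. The flow $\Phi_s$ of $-X_s$ exists globally, fixes $\partial V$, and has $D\Phi_s\to I$ at infinity. Moreover $\Phi_s^*g_s$ is constant in $s$. So $\Phi_s\in\mathcal D_4$ by Lemma \ref{proper}, and $\Phi_s\in\mathcal D$ because $\sigma$ is constant along the path. Thus two points of $\mathcal O$ are $\mathcal D$-equivalent if and only if they have the same image under $\kappa$. Both $\pi$ and $\kappa|_{\mathcal O}$ are continuous and open, so $\kappa$ induces a homeomorphism $\pi(\mathcal O)\to\kappa(\mathcal O)$.

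These homeomorphisms are the charts. Each $\kappa$ is smooth and invariant on all of $\mathcal E$. So the transition map between two charts is $\kappa_2\circ\varsigma_1$, where $\varsigma_1$ is a smooth section of $\kappa_1$, and this map is smooth. Hence $\mathbb E$ is a smooth Banach manifold and $\pi$ is a submersion. The factor $C^{m,\alpha}(\partial M)$ shows that the dimension is infinite.

\emph{Step 3: the boundary map.} Suppose that $\Pi$ is defined at $[g_0]$, and take $\Sigma=\partial M$. By \eqref{boost}, $\Pi\circ\pi$ is smooth, and hence so is $\Pi$. By \eqref{dkappa}, we may use $h\in\mathcal H$ and the variation $\dot\sigma$ as linear coordinates on $T_{[g_0]}\mathbb E$, and the Cauchy data then vary as they do along $h$. Since $\tanh\vartheta=-\sigma/dt(\mathbf t)$, we may equally use $(h,\dot\vartheta)\in\mathcal H\times C^{m,\alpha}(\partial M)$. Differentiating \eqref{boost} gives
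\[
\Pi'(h,\dot\vartheta)=\mathcal R\,B(h,\dot\vartheta)+(0,\ \dot\vartheta\,\tr_{\partial M}K,\ \dot\vartheta\,H_{\partial M},\ 0),
\]
where $\mathcal R$ is the invertible boost by $\vartheta$ of the two middle entries. The first term is Fredholm by Theorem \ref{elliptic}. The second is compact, because the inclusion $C^{m,\alpha}(\partial M)\subset C^{m-1,\alpha}(\partial M)$ is compact. So $\Pi'$ is Fredholm.
\end{proof}

\section{Appendix}

\subsection{Notation and linear elliptic theory}
A field $v$ lies in $C^{j,\alpha}_s$ if the fields $R^sv(R\,\cdot)$, $R\ge1$, are uniformly bounded in $C^{j,\alpha}(\{1\le r\le2\})$. Components are taken in the coordinates $(t,x)$.

Let $g\in\mathcal S$ and $2\le j\le m+1$. Consider a system $\mathcal P=\Box+b^i\partial_i+c$ for $N$ unknown functions, where $\Box$ is the scalar operator, $b^i\in C^{j-2,\alpha}_{\delta+1}$ and $c\in C^{j-2,\alpha}_{\delta+2}$. Let $\mathcal Q$ consist of $N$ boundary operators of orders $d\in\{0,1\}$, with coefficients in $C^{j-d,\alpha}$. The problem is \emph{elliptic} if, at each boundary point and each nonzero tangential frequency, its frozen principal part has no nonzero decaying solution. We use the following standard facts (cf.\ \cite{ADN} and \cite{GT} for the local theory, and \cite{LM}, \cite{MP}, \cite{B3} for the weighted theory).

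\begin{itemize}
\item[(E1)] If the problem is elliptic and $s\notin\mathbb Z$, then $(\mathcal P,\mathcal Q)$ is Fredholm from $C^{j,\alpha}_s$ to $C^{j-2,\alpha}_{s+2}\times\prod C^{j-d,\alpha}(\partial M)$.
\item[(E2)] Suppose that, to leading order, $\mathcal Q$ is the Dirichlet condition on a subbundle and the Neumann condition on a complement. Then the index is zero for $s=\delta$. If the problem is also injective for $s=\delta$, then for $s=\delta-1$ it is surjective and has an $N$-dimensional kernel.
\item[(E3)] Let $v\in C^{1,\alpha}_s$ be a function with $\Box v\in C^{j-2,\alpha}_{s+2}$ weakly. If $v=0$ or $\nu(v)\in C^{j-1,\alpha}$ on $\partial M$, then $v\in C^{j,\alpha}_s$. The corresponding local statements also hold.
\end{itemize}

\subsection{A uniqueness lemma}
The following is the classical Carleman argument for Dirac operators (cf.\ \cite{AN}, \cite{BW}), with a transport equation added. We include the proof because the metric is only $C^2$.

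\begin{lemma}\label{carleman}
Let $\gamma$ be a $C^2$ Riemannian metric on $M$, and let $n=\nabla r/|\nabla r|^2$. Let $q$ be a continuous vector-valued $1$-form and $b$ a continuous vector-valued function, both vanishing on $\partial M$. Suppose that the weak derivatives $dq$, $\dv q$ and $n(b)$ are functions, and that on each compact subset of $M$,
\[
|dq|+|\dv q|+|n(b)|\le C(|q|+|b|).
\]
Then $q=0$ and $b=0$.
\end{lemma}

\begin{proof}
Extend $\gamma$ across $\partial M$, and extend $w=(q,b)$ by zero. The inequality persists, since $w$ is continuous and vanishes on $\partial M$. Trivialize the exterior algebra by a $C^2$ orthonormal frame, and let $\mathrm{cl}$ denote Clifford multiplication. Up to terms of order zero, $\mathrm{cl}(dr)^{-1}(d+d^*)=n+E$. Here $E$ is tangent to the spheres $r=\text{const}$ and elliptic on them, and its coefficients are skew matrices. Let $E$ act on $b$ by zero.

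Adding terms of order zero with $C^1$ coefficients, we make $E$ symmetric in $L^2$ and replace $n$ by the skew operator $N=n+\frac12\dv n$. Then $|(N+E)w|\le C|w|$. Since $n(r)=1$, the commutator $[E,N]$ is a first order operator tangent to the spheres, and it acts only on $q$. Ellipticity on the spheres gives, in $L^2$ norms on a bounded shell,
\[
\|[E,N]v\|\le C(\|Ev\|+\|v\|).
\]

Suppose that $w=0$ for $r\le r_0$. Put $s=r_0+\epsilon-r$ and $S=E+\tau s$, so that $[S,N]=[E,N]+\tau$. For smooth $v$ supported in $|r-r_0|<\epsilon$,
\[
\|(N+S)v\|^2\ge\|Sv\|^2+\langle[S,N]v,v\rangle\ge(\tau-C\epsilon\tau-C)\|v\|^2\ge\frac\tau2\|v\|^2,
\]
if $\epsilon$ is small and $\tau$ is large. By Friedrichs' lemma this applies to $v=e^{\tau s^2/2}\chi w$, where $\chi(r)=1$ for $r\le r_0+\epsilon/2$ and $\chi(r)=0$ for $r\ge r_0+3\epsilon/4$. For this $v$ we have $(N+S)v=e^{\tau s^2/2}(N+E)(\chi w)$, and hence
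\[
\big(\sqrt{\tau/2}-C\big)\,\|e^{\tau s^2/2}\chi w\|\le Ce^{\tau\epsilon^2/8}.
\]
Letting $\tau\to\infty$ gives $w=0$ for $r<r_0+\epsilon/2$. So there is no largest such $r_0$, and $w=0$.
\end{proof}

\end{document}
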